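# A short proof of the uniform approximate Nash property of mean field equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Djete and Touzi state that a mean field equilibrium gives an approximate Nash equilibrium of the $n$-player game, uniformly over the players and over initial states in a ball of radius $n^\delta$. They give separate proofs for a static and a continuous-time model. We derive all their approximate Nash conclusions, in both models, from one pathwise inequality, and we reach the optimal radius. Their statements need a correction: they assume a continuous criterion but use uniform continuity, and the case of non-i.i.d. initial states needs further conditions. We show by counterexamples that none of these additions can be omitted.

## 1. Known results and what is new

It is classical that a mean field equilibrium is an approximate Nash equilibrium for expected payoffs; see Huang, Malhamé and Caines [7] and Carmona and Delarue [3]. Djete and Touzi [5] let each player maximize a function $U$ of the conditional law of her terminal state given her own initial state. For a $\mathcal W_p$-Lipschitz interaction, their main results (Theorem 2.7, static, and Theorem 4.2, continuous time) assert that the largest gain from deviating and the gap to the mean field value both tend to zero:

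- in $L^r$, and
- uniformly over initial states in the ball of radius $n^\delta$, for $\delta<1/p$, and over the whole space if $p=0$.

I know of no proofs other than theirs. Their static proof establishes propagation of chaos, repeats it conditionally along maximizing sequences of players and initial states, compares the systems with and without a deviation, and then passes to a maximizing sequence of deviations. Their continuous-time proof starts afresh and uses two Gronwall arguments.

**The simplification.** In a weighted norm on paths, the continuous-time model is a one-step contraction, just like the static one. Fixing one player's initial state and letting her deviate then changes only one of the $n$ inputs. A single triangle inequality, (5) below, bounds the effect for all players, initial states and deviations at once. The only limit theorem needed is the unconditional law of large numbers for non-interacting players.

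**The correction.** Both theorems of [5] are false as printed, so they cannot be proved verbatim. We add the following hypotheses, which the proofs in [5] use without listing them.

- $U$ satisfies a uniform continuity condition, (U) below. For i.i.d. initial states, and so throughout the continuous-time model, this is the only addition.
- If the initial states are not i.i.d., then they are independent, their empirical measures converge in mean, and the transition is continuous in the state and action.

Section 4 shows that the conclusion fails if any one of these is removed. Estimate (1) and part (c) of our theorem hold for merely continuous $U$.

**Improvements.** The radius $n^\delta$ becomes any $o(n^{1/p})$, which is optimal. In the static model we drop the restriction $p\le2$ and the integrability condition on $(1-c^{1\vee p})^{-1}$, where $c$ is the Lipschitz coefficient. In continuous time we do not need $U$ to be concave, nor moments of order above $p$.

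**Credit.** Coupling with non-interacting copies is classical [9] and is also used in [5]. The pathwise view of mean field equations is due to Tanaka [10] and was developed by Coghi, Deuschel, Friz and Maurelli [4]. The weighted norm is Bielecki's [2].

## 2. Setting and theorem

In any metric space, $|z-z'|$ denotes the distance and $|z|$ the distance to a base point. Products carry any of the usual $\ell^s$ product metrics. Fix $p\in\{0\}\cup[1,\infty)$. We write $\mathcal W_p$ for the Wasserstein distance on $\mathcal P_p$. Here $\mathcal W_0$ is the $\mathcal W_1$ distance for the metric $1\wedge|z-z'|$; it metrizes weak convergence.

The state space $S$ is Polish, the criterion $U:\mathcal P_p(S)\to\mathbb R$ is continuous, and $X_0$ has law $\mu_0$.

### The static model

The action space $A$ is Polish with a bounded metric. Let $r\ge1\vee p$ and $\mu_0\in\mathcal P_r(S)$. Let $\eta\in L^r$ be real and $\xi$ uniform on $[0,1]$, with $X_0,\eta,\xi$ independent. The transition $F(x,w,a,m)\in S$, defined for $m\in\mathcal P_p(S\times S\times A)$, is Borel and continuous in $a$. It satisfies

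$$|F(x,w,a,m)|\le C(1+|x|+|w|),$$
$$|F(x,w,a,m)-F(x,w,a,m')|\le c(x,w,a)\,\mathcal W_p(m,m'),$$

where $c$ is continuous with values in $[0,1)$.

Player $j$ has an initial state $X_0^j$ and a copy $(\eta^j,\xi^j)$ of $(\eta,\xi)$. These copies are independent of each other and of the initial states. Her action $a^j$ is a Borel function of $(X_0^k,\xi^k)_{k\le n}$. The terminal states solve

$$X_1^j=F\Big(X_0^j,\eta^j,a^j,\ \frac1n\sum_{k\le n}\delta_{(X_0^k,X_1^k,a^k)}\Big).$$

Fix a mean field solution $(\hat\mu,\hat\alpha)$. Its consistency condition is

$$\hat\mu=\operatorname{Law}\big(X_0,F(X_0,\eta,\hat a,\hat\mu),\hat a\big),\qquad \hat a=\hat\alpha(X_0,\xi).$$

The candidate equilibrium is $\hat a^j=\hat\alpha(X_0^j,\xi^j)$. Let $\mathcal K(x)$ be the set of laws of $F(x,\eta,u(\xi),\hat\mu)$ for Borel $u:[0,1]\to A$.

We assume that the $X_0^j$ are i.i.d. with law $\mu_0$, or else that the following holds.

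**(I)** The $X_0^j$ are independent, $F(x,w,a,\hat\mu)$ is continuous in $(x,a)$, and

$$\zeta_n:=\mathcal W_r\Big(\frac1n\sum_{j\le n}\delta_{(X_0^j,\hat a^j)},\ \operatorname{Law}(X_0,\hat a)\Big)\to0\quad\text{in }L^r.$$

### The continuous-time model

Here $S=\mathbb R^d$, $A$ is a compact metric space, and $r=1\vee p$. The $X_0^j$ are i.i.d. with law $\mu_0\in\mathcal P_p$. The noises $\eta,\eta^1,\eta^2,\dots$ are independent Brownian motions on $[0,T]$, independent of the initial states, and $|\eta|=\sup_t|\eta_t|$.

The drift $b(t,x,y,m,a)$, defined for $m\in\mathcal P_p(\mathbb R^{2d})$, is bounded, Borel, continuous in $a$, and $L$-Lipschitz in each of $y$ and $m$, with $L>0$. The sets $b(t,x,y,m,A)$ are convex. Actions are open-loop: they are $A$-valued processes, predictable for the filtration generated by $(X_0^k,\eta^k)_{k\le n}$. The states solve

$$dX_t^j=b\Big(t,X_0^j,X_t^j,\frac1n\sum_{k\le n}\delta_{(X_0^k,X_t^k)},a_t^j\Big)dt+d\eta_t^j.$$

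Fix a mean field solution $(\hat\mu,\hat\alpha)$. Thus $\hat\mu_t=\operatorname{Law}(X_0,\hat X_t)$, where $\hat X$ is the strong solution [11] of

$$d\hat X_t=b(t,X_0,\hat X_t,\hat\mu_t,\hat a_t)\,dt+d\eta_t,\qquad \hat X_0=X_0,\quad \hat a_t=\hat\alpha(t,X_0,\hat X_t).$$

The process $\hat a$ is a function of $(X_0,\eta)$. As in [5], the candidate $\hat a^j$ is the same function of $(X_0^j,\eta^j)$. Let $\mathcal K(x)$ be the set of terminal laws obtained in this equation when $X_0=x$ and $\hat\alpha$ is replaced by a Borel feedback $u(t,y)$.

### The theorem

In both models, let $\hat\nu_x\in\mathcal K(x)$ be the law produced by $\hat\alpha$, and set

$$S_*=\{x:\ U(\hat\nu_x)\ge U(\nu)\text{ for all }\nu\in\mathcal K(x)\}.$$

As in [5], optimality of $\hat\alpha$ means that $\mu_0$-almost every $x$ lies in $S_*$ (see also the Appendix). So $x\mapsto U(\hat\nu_x)$ is a version of the mean field value.

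Let $J_n^i(x,\beta)$ be the value of $U$ at the law of player $i$'s terminal state given $X_0^i=x$, when she plays $\beta$ and each $j\ne i$ plays $\hat a^j$. By independence, this law is obtained by substituting $x$ for $X_0^i$. The deviation gain and the gap are

$$D_n^i(x)=\sup_\beta J_n^i(x,\beta)-J_n^i(x,\hat a^i),\qquad G_n^i(x)=|J_n^i(x,\hat a^i)-U(\hat\nu_x)|.$$

Our convergence statements are proved through measurable majorants, so they also apply to the essential suprema used in [5]. Define

$$\omega_x(t)=\sup\{|U(\nu)-U(\nu')|:\ \nu\in\mathcal K(x),\ \mathcal W_p(\nu,\nu')\le t\}.$$

**(U)** For every $\varepsilon>0$ there is $C_\varepsilon$ such that $\omega_x(t)\le\varepsilon+C_\varepsilon t$ for all $x$ and $t$.

Every uniformly continuous $U$ on $\mathcal P_p(\mathbb R^d)$ satisfies (U): join $\nu$ to $\nu'$ by a geodesic and cut it into short pieces. On a general $S$, (U) holds if $U$ is Lipschitz, or bounded and uniformly continuous.

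**Theorem.** *In either model there are $C_0<\infty$ and $\varepsilon_n\to0$ with the following property. Put $\rho_n(x)=\varepsilon_n+C_0n^{-1/p}|x|$ if $p\ge1$, and $\rho_n(x)=\varepsilon_n$ if $p=0$. Then, for all $i\le n$,*

$$G_n^i(x)\le\omega_x(\rho_n(x))\ \text{ on }S,\qquad D_n^i(x)\le2\,\omega_x(\rho_n(x))\ \text{ on }S_*.\tag{1}$$

*Consequently, $\mathcal E_n:=\max_{i\le n}\big(G_n^i+D_n^i\mathbf 1_{S_*}\big)$ has the following properties.*

**(a)** *Under (U), $\sup_{|x|\le R_n}\mathcal E_n(x)\to0$ whenever $R_n=o(n^{1/p})$. If $p=0$, one may take $R_n=\infty$.*

**(b)** *Under (U), $\mathcal E_n(X_0)$ and $\max_{i\le n}\mathcal E_n(X_0^i)$ tend to $0$ in $L^r$. If $U$ is also bounded, they tend to $0$ in every $L^s$, $s<\infty$.*

**(c)** *Without (U), if closed balls of $S$ are compact, then $\mathcal E_n\to0$ uniformly on each fixed ball.*

Part (a) with $R_n=n^\delta$ is the assertion $(\mathrm{ANE}^\delta_{L^\infty})$ of [5], and (b) is $(\mathrm{ANE}_{L^r})$. The indicator $\mathbf 1_{S_*}(X_0^i)$ equals $1$ almost surely if $\operatorname{Law}(X_0^i)\ll\mu_0$, or if $\hat\alpha$ is optimal at every point. It cannot be removed in general, because $\hat\alpha$ is arbitrary on $\mu_0$-null sets.

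## 3. Proof

### Step 1. A common form for the two models

We exhibit a Polish space $E$, a Borel map $\Psi(x,w,a,m)\in E$ defined for $m\in\mathcal P_p(E)$, and a constant $C\ge1$ such that

$$
\begin{aligned}
|\Psi(x,w,a,m)|&\le C(1+|x|+|w|),\\
|\Psi(x,w,a,m)-\Psi(x,w,a,m')|&\le c(x,w,a)\,\mathcal W_p(m,m'),\qquad c<1.
\end{aligned}\tag{2}
$$

The $n$-player system with initial states $x^j$ will read

$$z^j=\Psi(x^j,\eta^j,a^j,m^n),\qquad m^n=\frac1n\sum_{j\le n}\delta_{z^j}.\tag{3}$$

The terminal state will be a $C$-Lipschitz function $\pi(z^j)$. The consistency condition will read $\hat m=\operatorname{Law}\Psi(X_0,\eta,\hat a,\hat m)$.

In the static model, take $E=S\times S\times A$, $\Psi=(x,F,a)$ and $\hat m=\hat\mu$.

In continuous time, take $E=C([0,T];\mathbb R^d)$ with the norm $\|z\|=\sup_te^{-3Lt}|(z_0,z_t)|$, and $\hat m=\operatorname{Law}(\hat X)$. Let $m_t$ be the image of $m$ under the $e^{3Lt}$-Lipschitz map $z\mapsto(z_0,z_t)$. Let $\Psi(x,w,a,m)$ be the unique solution of

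$$z_t=x+\int_0^tb(s,x,z_s,m_s,a_s)\,ds+w_t.$$

The growth bound holds because $b$ is bounded. If $z,z'$ correspond to $m,m'$, then

$$|z_t-z'_t|\le L\int_0^te^{3Ls}\,ds\ \big(\|z-z'\|+\mathcal W_p(m,m')\big).$$

Hence $3\|z-z'\|\le\|z-z'\|+\mathcal W_p(m,m')$, which is (2) with $c=\frac12$.

In both models (3) has a unique solution, since its right side is a contraction of $E^n$ for the maximum distance.

If $p=0$, we now truncate all distances at $1$. Then $\mathcal W_0$ becomes $\mathcal W_1$, the properties above persist, and $|x|\le1$ for all $x$. So it suffices to prove (1) for $p\ge1$.

### Step 2. The pathwise inequality

Write $[v]_s=(\frac1n\sum_{j\le n}|v_j|^s)^{1/s}$. Define the non-interacting system and its error by

$$\hat z^j=\Psi(X_0^j,\eta^j,\hat a^j,\hat m),\qquad \hat m^n=\frac1n\sum_{j\le n}\delta_{\hat z^j},\qquad \Delta_n=\mathcal W_p(\hat m^n,\hat m).$$

Put $H_j=1+|X_0^j|+|\eta^j|$ and $c_j=c(X_0^j,\eta^j,\hat a^j)$. Since $c<1$, we can fix $\theta$ with $\|c(X_0,\eta,\hat a)\|_{L^p}<\theta<1$. Let $B_n$ be the event $\{[c]_p>\theta\}$. None of these objects involves any conditioning or deviation.

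Now let player $i$ start at $x$ and play any $\beta$, while each $j\ne i$ starts at $X_0^j$ and plays $\hat a^j$. Let $(z^j)$ solve (3), and set $Z=\mathcal W_p(m^n,\hat m)<\infty$.

For $j\ne i$, the action $\hat a^j$ depends only on player $j$'s own data. So $z^j$ and $\hat z^j$ differ only through the measure argument of $\Psi$, and (2) gives

$$|z^j-\hat z^j|\le\min(c_jZ,\ 2CH_j)\quad(j\ne i),\qquad |z^i-\hat z^i|\le2CH_i+C|x|.\tag{4}$$

Couple $m^n$ with $\hat m^n$ by matching $z^j$ with $\hat z^j$. Use the first term of the minimum off $B_n$ and the second on $B_n$. The triangle inequality gives

$$Z\le\Delta_n+\theta Z+2C[H]_p\mathbf 1_{B_n}+n^{-1/p}(2CH_i+C|x|).\tag{5}$$

Therefore

$$(1-\theta)Z\le\Gamma_n+Cn^{-1/p}|x|,\tag{6}$$

where

$$\Gamma_n:=\Delta_n+2C[H]_p\mathbf 1_{B_n}+2Cn^{-1/p}\max_{j\le n}H_j.$$

The variable $\Gamma_n$ does not depend on $i$, $x$ or $\beta$. This is the source of all the uniformity in the theorem.

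### Step 3. The law of large numbers gives $\Gamma_n\to0$ in $L^p$

Put $T_n(K)=[(H-K)^+]_r$. We use two facts:

$$\mathbb P(B_n)\to0\quad\text{and}\quad\mathcal W_0(\hat m^n,\hat m)\to0\text{ in probability},\tag{7}$$
$$\lim_{K\to\infty}\limsup_{n\to\infty}\|T_n(K)\|_{L^r}=0.\tag{8}$$

For i.i.d. initial states, (7) is the law of large numbers, and (8) holds because $\|T_n(K)\|_{L^r}=\|(H_1-K)^+\|_{L^r}$. Case (I) is checked at the end of this step.

For $K\ge1$, since $r\ge p$,

$$[H]_p\mathbf 1_{B_n}\le K\mathbf 1_{B_n}+T_n(K),\qquad n^{-1/p}\max_{j\le n}H_j\le Kn^{-1/p}+T_n(K).\tag{9}$$

Also $|z-z'|\le2CK(1\wedge|z-z'|)+(|z|-CK)^++(|z'|-CK)^+$. Taking $L^p$ norms under a $\mathcal W_0$-optimal coupling and using (2), we get

$$\Delta_n\le2CK\,\mathcal W_0(\hat m^n,\hat m)^{1/p}+CT_n(K)+C\|(1+|X_0|+|\eta|-K)^+\|_{L^p}.$$

Let $n\to\infty$ and then $K\to\infty$. By (7) and (8), $\|\Gamma_n\|_{L^p}\to0$.

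*Verification of (7) and (8) under (I).* Let $g(x,w,a)$ be bounded, Borel and continuous in $(x,a)$. Then $\bar g(x,a)=\mathbb E g(x,\eta,a)$ is bounded and continuous. Given $(X_0^j,\hat a^j)_j$, the variables $g(X_0^j,\eta^j,\hat a^j)-\bar g(X_0^j,\hat a^j)$ are independent, centered and bounded. Their average therefore tends to $0$ in $L^2$. Since $\zeta_n\to0$,

$$\frac1n\sum_{j\le n}g(X_0^j,\eta^j,\hat a^j)\to\mathbb E g(X_0,\eta,\hat a)\quad\text{in probability}.$$

Take $g=c^p$, and then $g=f(\Psi(\cdot,\hat m))$ for $f$ in a countable convergence-determining subset of $C_b(E)$. This gives (7). Since $(|\cdot|-K)^+$ is $1$-Lipschitz,

$$\|T_n(2K+1)\|_{L^r}\le\|\zeta_n\|_{L^r}+\|(|X_0|-K)^+\|_{L^r}+\|(|\eta|-K)^+\|_{L^r},$$

which gives (8).

### Step 4. Payoffs

Let $y=\Psi(x,\eta^i,\beta,\hat m)$ be the outcome of playing $\beta$ against the mean field, and let $\nu_\beta=\operatorname{Law}\pi(y)$. By (2), $|z^i-y|\le Z$. So (6) gives

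$$\mathcal W_p\big(\operatorname{Law}\pi(z^i),\nu_\beta\big)\le\frac{C}{1-\theta}\Big(\|\Gamma_n\|_{L^p}+Cn^{-1/p}|x|\Big)=:\rho_n(x).\tag{10}$$

We claim that $\nu_\beta\in\mathcal K(x)$. In the static model, $\beta$ is independent of $\eta^i$, and every law on the Polish space $A$ is the law of $u(\xi)$ for some Borel $u$. This proves the claim.

In continuous time the claim is the usual passage from open-loop to feedback controls for a single agent, as in [8]; it is also quoted from the literature in [5]. It rests on two classical results.

- *Gyöngy [6, Theorem 4.6].* Let $y_t=x+\int_0^t\gamma_s\,ds+\eta_t$, with $\gamma$ bounded and progressively measurable. Let $\bar\gamma$ be bounded and Borel, with $\bar\gamma(t,y_t)=\mathbb E[\gamma_t\mid y_t]$ for almost every $t$. Then $dY_t=\bar\gamma(t,Y_t)dt+d\eta_t$, $Y_0=x$, has a weak solution with the same one-time marginals as $y$. This solution is unique in law by Girsanov's theorem.
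- *Filippov [1, Theorem 18.17].* Let $f(s,a)$ be Borel in $s$ and continuous in $a\in A$, with $A$ compact. If $g$ is Borel and $g(s)\in f(s,A)$ for all $s$, then $g(s)=f(s,u(s))$ for some Borel $u$.

Let $\bar\gamma(t,v)$ be the average of $b(t,x,v,\hat\mu_t,\cdot)$ under the conditional law of $\beta_t$ given $(t,y_t)=(t,v)$, taken with respect to $dt\otimes\mathbb P$. It lies in the compact convex set $b(t,x,v,\hat\mu_t,A)$. Filippov's lemma realizes it by a feedback $u(t,v)$. By Gyöngy's theorem this feedback has terminal law $\nu_\beta$, which proves the claim.

By (10) and the claim,

$$|J_n^i(x,\beta)-U(\nu_\beta)|\le\omega_x(\rho_n(x))\qquad\text{for every }\beta.$$

For $\beta=\hat a^i$, with $x$ substituted for $X_0^i$, we have $\nu_\beta=\hat\nu_x$. For $x\in S_*$ and any $\beta$, we have $U(\nu_\beta)\le U(\hat\nu_x)$. This proves (1).

Under (U), it follows that $\mathcal E_n(x)\le3\varepsilon+3C_\varepsilon\rho_n(x)$ for every $\varepsilon>0$. This gives (a). It also gives the $L^r$ convergence in (b): for $p=0$ this is immediate, and for $p\ge1$ we have $|X_0|\in L^r$ and, by (8) and (9), $n^{-1/p}\max_{i\le n}|X_0^i|\to0$ in $L^r$. For bounded $U$, bounded convergence gives every $L^s$.

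For (c), the laws in $\bigcup_{|x|\le R}\mathcal K(x)$ are laws of variables bounded, in the original metric, by a constant times $1+R+|\eta|$. They form a relatively compact subset of $\mathcal P_p(S)$. Continuity of $U$ then gives $\sup_{|x|\le R}\omega_x(t)\to0$ as $t\to0$, and (1) applies. ∎

## 4. Counterexamples and sharpness

This section is not used in the proof. Throughout, $S=\mathbb R$, $A=[0,1]$, $\hat\alpha\equiv0$, and $N$ is a standard normal variable. The static noise has the law of $N$. We write $x_0$ and $x_1$ for the initial and terminal coordinates. Unless stated otherwise,

$$\mu_0(\{5k\})=\mu_0(\{-5k\})=2^{-k-1},\qquad k\ge1.$$

In each example the action has no effect at the mean field limit. So $\hat\alpha$ gives a mean field solution, and $S_*=S$.

### 4.1. Continuity of $U$ is not enough

The following example satisfies all the printed hypotheses of Theorems 2.7 and 4.2 of [5], for every $p$ they allow. The initial states are i.i.d.

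Let $\varphi(x)=\max(-1,\min(x,1))$ and $h(m)=\frac14|\int\varphi(x_0)\,dm|$. The function $h$ is $\frac12$-Lipschitz for $\mathcal W_0$, hence for every $\mathcal W_p$. Take

$$F=x+w+a\,h(m),\qquad\text{or}\qquad b=a\,h(m)\ \text{ with }T=1.\tag{11}$$

In both models, a player who starts at $x$ and plays a constant $a$ ends at $x+N+ah_n$. Here $h_n=\frac1{4n}|\sum_j\operatorname{sign}x^j|$ is independent of $N$. For odd $n$ we have $\frac1{4n}\le h_n\le\frac14$.

Put $s_k=4^{-k-2}$ and $\lambda_k=2/s_k$, and define

$$g_k(y)=\min\Big\{M_k,\ \tfrac14e^{\lambda_k(y-5k)-\lambda_k^2/2}\Big\}.$$

Then $\mathbb Eg_k(5k+N)\le\frac14$. Without the truncation, $\mathbb Eg_k(5k+s_k+N)$ would equal $e^2/4>1$. Choose $M_k<\infty$ so that this expectation is at least $1$. Set

$$f_k(y)=g_k(y)+\min\{2,(5k-2-y)^+\},\qquad U(\nu)=\min\Big\{1,\ \inf_{k\ge1}\int f_k\,d\nu\Big\}.$$

The function $U$ is concave, with values in $[0,1]$. It is also weakly continuous. Indeed, $f_k\ge2$ on $(-\infty,5k-4]$. So on each open set $\{\nu:\nu((-\infty,R))>\frac12\}$, all but finitely many of the integrals are at least $1$, and $U$ is a minimum of finitely many continuous functions.

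We have $U(\operatorname{Law}(5k+N))\le\frac14+2\mathbb P(N<-2)<\frac12$. On the other hand, for $s\in[s_k,1]$,

$$\mathbb Ef_l(5k+s+N)\ge1\qquad\text{for every }l.$$

For $l\le k$ this holds because $g_l$ is nondecreasing. For $l>k$ it holds because $f_l(5k+s+N)\ge2$ when $N\le0$. Hence $U=1$ on every mixture of these shifted laws.

Now let $n\ge5$ be odd and $k=\lfloor\log_4n\rfloor$. Then $h_n\ge s_k$, so deviating to $a=1$ shows that $D_n^i(5k)>\frac12$. Since $\mu_0(\{5k\})\ge1/(2\sqrt n)$, some player starts at $5k$ with probability at least $1-e^{-\sqrt n/2}$. Thus, for every $\delta>0$ and along odd $n$,

$$\mathbb P\Big(\max_{i\le n}D_n^i(X_0^i)\mathbf 1_{\{|X_0^i|\le n^\delta\}}>\tfrac12\Big)\to1.$$

The population's maximal deviation gain therefore tends to zero neither in $L^\infty$ nor in $L^r$.

### 4.2. Each part of (I) is needed

Take the static model with $p=1$ and the Lipschitz criterion $U(\nu)=\int y\,\nu(dy)$. Let $Y^j$ be i.i.d. with law $\mu_0$. In each example the initial empirical measures converge almost surely in every $\mathcal W_r$, and the printed hypotheses of [5] hold. Exactly one part of (I) fails, and so does conclusion (a), at atoms of $\mu_0$.

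*Independence.* Use $F$ from (11). Let $X_0^j=Y^1$ for $j\le2^{|Y^1|}$, and $X_0^j=Y^j$ otherwise. By dominated convergence, $\frac1n\sum_{j\le n}\mathbb E|X_0^j-Y^j|^r\to0$, so $\zeta_n\to0$ in $L^r$. Given $X_0^1=x:=5\lceil\log_2n\rceil$, all $n$ players start at $x$. Hence $D_n^1(x)=\frac14$.

*Convergence in mean.* Let $X_0^j=Y^j$ for $j\ne2$. Let $X_0^2$ be independent of these, with $\mathbb P(X_0^2>t)=1/\log t$ for $t\ge e$. Take

$$F=x+w+\tfrac a2\min\Big\{|x|,\Big|\int x_0\,dm\Big|\Big\}.$$

Let player $1$ start at $x=5k$. By the symmetry of $\mu_0$, the empirical mean exceeds $x$ with probability at least $1/(2\log(nx))$. So $D_n^1(x)\ge x/(4\log(nx))$, which diverges for $x$ of order $n^\delta$.

*Continuity of $F$.* Take $\mu_0=\delta_0$, $X_0^1=0$, and $X_0^j=1/j$ for $j\ge2$. Let

$$F=\mathbf 1_{\{x\ne0\}}+\tfrac a2\min\Big\{1,\Big|\int x_1\,dm\Big|\Big\}.$$

All players $j\ge2$ end at $1$, so $D_n^1(0)\ge(n-1)/(2n)$.

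### 4.3. The radius is optimal

Let $p\ge1$ and take i.i.d. initial states. In (11), use $h(m)=\frac12\min\{1,\mathcal W_p(m^0,\mu_0)\}$, where $m^0$ is the initial marginal of $m$. Take $U(\nu)=\int\sin(2\pi y/5)\,\nu(dy)$, which is linear, bounded and Lipschitz.

Fix $\kappa\in(0,1)$. Let a player start at a multiple $x$ of $5$ with $\frac\kappa2n^{1/p}\le x\le\kappa n^{1/p}$. The initial empirical measure is then at distance at least

$$n^{-1/p}(x-K)^+-\|(|X_0|-K)^+\|_{L^p}$$

from $\mu_0$. This exceeds $\kappa/4$ if $K$ and then $n$ are large, so $h_n\in[\kappa/8,1/2]$. Deviating to $a=1$ gains at least $e^{-2\pi^2/25}\sin(\pi\kappa/20)$. Thus (a) fails for $R_n=\kappa n^{1/p}$, in both models.

## Appendix. Integrated and pointwise optimality

In [5], $\hat\alpha$ maximizes the $\mu_0$-integral of the criterion, and this is identified with optimality at $\mu_0$-almost every $x$. For completeness we justify this when the optimal value is finite. Finiteness holds for bounded $U$, and under (U) by the growth bound (2).

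Write $\nu(x,u)\in\mathcal K(x)$ for the law produced by the Borel control $u$. If $u_k\to u$ Lebesgue-almost everywhere, then $\nu(x,u_k)\to\nu(x,u)$ in $\mathcal W_p$. In the static model this is dominated convergence. In continuous time, the Girsanov densities with respect to the law of $x+\eta$ converge in probability and are bounded in $L^4$. They therefore converge in $L^2$, which suffices.

The controls form a separable space for local convergence in measure. So there is a countable family $(u_k)$ with $\sup_{\mathcal K(x)}U=\sup_kU(\nu(x,u_k))$ for every $x$. In particular $S_*$ is Borel. If $\mu_0(S_*)<1$, some $u_k$ does strictly better than $\hat\alpha$ on a Borel set of positive measure. Switching to $u_k$ on that set increases the integral, a contradiction.
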